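# Markov processes on time-like lattices at large scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the large-scale limit of the natural process on the honeycomb time-like graph for every stationary Markov law with trivial tail, and for Markov additive laws with values in a group. The conserved quantities form a Hilbert space. Their fluctuations converge to a stochastic heat equation whose coefficient is a bounded operator given by the Green–Kubo formula. The same conclusion holds for every finite-range reversible particle system on $\mathbb Z^d$ with bounded rates and a product invariant measure. No spectral gap, irreducibility or gradient condition is assumed. As an application we prove de Gennes's reptation law for an infinite lattice polymer among obstacles.

*AMS subject classification:* 60K35, 60G60, 60H15, 60J05.

*Keywords:* time-like graphs, stochastic heat equation, nongradient systems, Green–Kubo formula, reptation.

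## 1. Introduction

Markov processes indexed by the line have a general limit theory. Far less is known when the index set is planar. Burdzy and Pal [4] proposed to let time run along the directed paths of a graph. They constructed a "natural" process which has a given Markov law along every such path, and they studied the limiting covariance of natural Brownian motion on the honeycomb graph. Tadić [21] obtained the stochastic heat equation as a limit of natural Brownian motions on planar lattices. These computations rely on the harness property. The mean of a Brownian bridge is linear in its endpoints, so the covariance solves a closed linear equation. For a general Markov process there is no such equation.

The same difficulty appears in interacting particle systems, where models without the corresponding algebraic structure are called nongradient. Equilibrium fluctuations of gradient systems go back to Brox and Rost [3]. Nongradient systems were treated by Lu [17], Chang [5] and Funaki [9], using the method of Varadhan [22] and Quastel [19]; see [14]. That method requires a spectral gap of order $\ell^{-2}$ in boxes of side $\ell$. As far as we know, all later general treatments, including [1] and [10], need an estimate of this kind. It must be proved model by model, it can fail when the rates degenerate, and it presupposes a complete list of the conserved quantities. Natural processes are often very degenerate. For random walk on a tree, for example, an entire infinite geodesic is conserved.

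This article shows that the gap is not needed. Informally, the result is as follows. Take a natural process and rescale it diffusively. Then the fluctuation field of an observable is remembered on this scale only through its projection on the space of conserved quantities. The conserved fields converge to a Gaussian solution of a stochastic heat equation. The space of conserved quantities may be infinite-dimensional, and we do not have to identify it. The theorem carries over to reversible particle systems with product measures in every dimension.

The proof attaches a *position* to each component of an observable, in such a way that the dynamics moves this position at a bounded rate. In one dimension the position is the left end of the support. In higher dimensions it is a smoothed maximum over the support. The wave number then enters as a bounded perturbation, exactly as it does for a single particle in a random environment.

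Several ingredients have precedents. The orthogonal decomposition in Section 2 is Gordin's [11]. Lemma 3.1 is an abstract form of the arguments of Kipnis and Varadhan [15] and Zhikov [23], written for the operator pencils of Birman and Suslina [2]. Following the end of the support of an observable is familiar from work on operator spreading [18]. Hilbert spaces of conserved quantities are used in [20]. Doyon [7] proved a projection theorem without ergodicity assumptions on the Euler scale, where the dynamics considered here does not move.

Section 2 defines natural processes on time-like lattices, and Section 3 constructs their diffusion operator. The limit theorem is proved in Section 4. Section 5 applies it to random walk on a free group, which gives the reptation law. Section 6 is devoted to particle systems on $\mathbb Z^d$.

## 2. Time-like lattices

We describe the natural process one layer at a time and then diagonalize the time shift. Let $\mathbb T$ be $\mathbb R$ or $\mathbb Z$, let $E$ be a Polish space and let $G$ be a Polish group. Either $E$ or $G$ may be a single point.

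**Definition 2.1.** Let $\mathcal P$ be the law of a time-homogeneous Markov process $(Y_s,g_s)_{s\in\mathbb T}$ in $E\times G$ with RCLL paths. We assume that $Y$ is stationary and that the transition probabilities commute with left multiplication by $G$. Identifying paths that differ by a left multiplication, we obtain a shift-invariant probability space $(\Omega,\mu)$. For an interval $I$, put
$$\mathcal F_I=\sigma(Y_s,\ g_s^{-1}g_{s'}:\ s,s'\in I).$$
A function is *local* if it is $\mathcal F_I$-measurable for a bounded $I$. Our standing assumption is that $\bigcap_s\mathcal F_{[s,\infty)}$ is trivial.

This class includes all Lévy processes, all random walks on groups, and all stationary Markov processes with trivial tail.

**Definition 2.2.** Fix $c\in(1/2,1]$, with $c=1$ if $\mathbb T=\mathbb Z$. For $x\in\mathbb Z$, *cell* $x$ is the interval $(x-c,x+c)$. Let $\omega^0$ have law $\mu$. For $y\ge1$, obtain $\omega^y$ from $\omega^{y-1}$ by replacing the path on each cell $x\equiv y \pmod 2$ with an independent Markov bridge having the same endpoints. We call $(\omega^y)_{y\ge0}$ the *natural $\mathcal P$-process*.

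**Remark 2.3.** For $c=2/3$, the paths $\omega^{y-1}$ and $\omega^y$ are the two sides of a row of hexagons, and this is the construction of [4] on the upper half of the honeycomb graph. For $c=1$ the cells are rhombi. We use nothing about time-like graphs beyond Definition 2.2.

Let $\Pi_y$ be conditional expectation given the path outside the cells of the same parity as $y$. There are two such orthogonal projections, $\Pi_0$ and $\Pi_1$. Each $\omega^y$ has law $\mu$, and
$$\mathbb E[u(\omega^y)\mid\omega^{y-1}]=(\Pi_yu)(\omega^{y-1})=(\Pi_yu)(\omega^y).\tag{2.1}$$

Let $\tau$ be the time shift by 2, let $E_s$ be conditional expectation given $\mathcal F_{[s,\infty)}$, and let $L^2_0$ be the space of mean zero functions in $L^2(\mu)$. Put
$$K=(E_0-E_2)L^2(\mu).$$
Since the tail is trivial, $\tau$ is ergodic and $L^2_0=\bigoplus_{n\in\mathbb Z}\tau^nK$. For $u=\sum_n\tau^nu_n$ with $u_n\in K$, define
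$$\hat u(\theta)=\sum_ne^{-in\theta}u_n .$$
This identifies the complexification of $L^2_0$ with $L^2([-\pi,\pi],d\theta/2\pi;K)$.

**Lemma 2.4.** *Bounded local functions are dense in $K$. The projection $\Pi_1$ preserves $K$. Moreover $\widehat{\Pi_0u}(\theta)=\Pi_0(\theta)\hat u(\theta)$, where $\Pi_0(\theta)$ is a trigonometric polynomial whose values are orthogonal projections of $K$.*

*Proof.* By the Markov property, $E_0-E_2$ maps bounded local functions to bounded local functions. This gives the first claim.

Let $s$ be an integer with $s\not\equiv y \pmod 2$. Then $s$ lies in no cell of the parity of $y$, so $\Pi_y$ preserves the range of $E_s$. Being self-adjoint, $\Pi_y$ commutes with $E_s$. Hence $\Pi_1$ commutes with $E_0-E_2$, and $\Pi_0$ commutes with $E_{-1}-E_3$. The second fact gives $\Pi_0K\subset\tau^{-1}K\oplus K\oplus\tau K$. Since $\Pi_0$ commutes with $\tau$, it acts as multiplication by a trigonometric polynomial of degree one. Its values are orthogonal projections for almost every $\theta$, and so for every $\theta$ by continuity. ∎

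**Definition 2.5.** A function $a=\sum_n\tau^na_n\in L^2_0$ is *regular* if $\sum_n(1+|n|)\|a_n\|<\infty$. In that case we put $[a]=\hat a(0)\in K$.

For regular $a$ and $b$ we have $\langle[a],[b]\rangle=\sum_n\operatorname{Cov}(a,\tau^nb)$. All local functions in $L^2_0$ are regular if some transition operator of $Y$ has norm less than one on mean zero functions. In particular, this holds for Lévy processes and random walks.

## 3. Conserved quantities and the diffusion operator

The following lemma takes the place of the spectral gap. Note that the range of $B_0$ need not be closed.

**Lemma 3.1.** *Let $B_0$ be a closed, densely defined operator between two Hilbert spaces. Let $V_\varepsilon$ be bounded operators between the same spaces, converging in norm to $V$ as $\varepsilon\downarrow0$. Put*
$$B_\varepsilon=\varepsilon^{-1}B_0+V_\varepsilon,\qquad A_\varepsilon=B_\varepsilon^*B_\varepsilon .$$
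*Let $P$ be the orthogonal projection on $\mathcal H=\ker B_0$, let $N$ be the orthogonal projection on $(\operatorname{ran}B_0)^\perp$, and let $\mathcal D=PV^*NV|_{\mathcal H}$. Then, for every $t>0$, in the strong operator topology,*
$$e^{-tA_\varepsilon}\to e^{-t\mathcal D}P,\qquad B_\varepsilon e^{-tA_\varepsilon}\to NVe^{-t\mathcal D}P .$$

*Proof.* Fix $a$, and put $u_\varepsilon=(1+A_\varepsilon)^{-1}a$ and $w_\varepsilon=B_\varepsilon u_\varepsilon$. For every $b$ in the domain of $B_0$,
$$\langle u_\varepsilon,b\rangle+\langle w_\varepsilon,B_\varepsilon b\rangle=\langle a,b\rangle.\tag{3.1}$$
Taking $b=u_\varepsilon$ gives
$$\|u_\varepsilon\|^2+\|w_\varepsilon\|^2=\langle a,u_\varepsilon\rangle\le\|a\|^2 .$$
Let $(u,w)$ be a weak limit point of $(u_\varepsilon,w_\varepsilon)$.

We have $B_0u_\varepsilon=\varepsilon(w_\varepsilon-V_\varepsilon u_\varepsilon)\to0$, so $u\in\mathcal H$. The same identity gives $N(w_\varepsilon-V_\varepsilon u_\varepsilon)=0$, so $Nw=NVu$. Multiplying (3.1) by $\varepsilon$ and passing to the limit shows that $w\perp\operatorname{ran}B_0$. Therefore $w=NVu$.

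For $b\in\mathcal H$, (3.1) now yields $\langle(1+\mathcal D)u,b\rangle=\langle a,b\rangle$. Thus $u=(1+\mathcal D)^{-1}Pa$, and the limit point is unique. Also $\|u\|^2+\|w\|^2=\langle a,u\rangle$, so the norms converge and the convergence is strong.

By the Stone–Weierstrass theorem, $\psi(A_\varepsilon)\to\psi(\mathcal D)P$ strongly for every continuous $\psi$ on $[0,\infty)$ vanishing at infinity. This gives the first claim. For the second, take $\psi(\lambda)=(1+\lambda)e^{-t\lambda}$ and compose with the contractions $B_\varepsilon(1+A_\varepsilon)^{-1}$, which converge strongly to $NV(1+\mathcal D)^{-1}P$. ∎

**Definition 3.2.** Let $K_1=\Pi_1K$, and let $B(\theta):K_1\to K$ be the restriction of $1-\Pi_0(\theta)$. The space of *conserved quantities* is $\mathcal H=\ker B(0)$. The *diffusion operator* $\mathcal D$ is the operator of Lemma 3.1 with $B_0=B(0)$ and $V=B'(0)$. It is bounded, self-adjoint and nonnegative, and
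$$\langle a,\mathcal Da\rangle=\inf_{b\in K_1}\|B'(0)a+B(0)b\|^2,\qquad a\in\mathcal H.\tag{3.2}$$
We write $P$ for the projection of $K$ on $\mathcal H$.

On the range of $\Pi_1$, the two-layer transition operator $T=\Pi_1\Pi_0$ acts as multiplication by $T(\theta)=1-B(\theta)^*B(\theta)$. We have $0\le T(\theta)\le1$.

**Proposition 3.3.** *Let $k\in\mathbb R$, and suppose that $\varepsilon\to0$ and $\varepsilon^2j\to t>0$. Then, strongly on $K_1$,*
$$T(\varepsilon k)^j\to e^{-tk^2\mathcal D}P,\qquad \varepsilon^{-1}B(\varepsilon k)T(\varepsilon k)^j\to kNB'(0)e^{-tk^2\mathcal D}P .$$

*Proof.* By Lemma 2.4, $\varepsilon^{-1}B(\varepsilon k)=\varepsilon^{-1}B(0)+V_\varepsilon$ with $V_\varepsilon\to kB'(0)$ in norm. In the notation of Lemma 3.1, $T(\varepsilon k)=1-\varepsilon^2A_\varepsilon$. It remains to note that
$$\sup_{0\le\lambda\le\varepsilon^{-2}}(1+\lambda)\,\bigl|(1-\varepsilon^2\lambda)^j-e^{-t\lambda}\bigr|\to0 .\qquad∎$$

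**Remark 3.4.** (i) Since $1-T^m=\sum_{j<m}B^*(1-BB^*)^jB$, the mean ergodic theorem gives, for $a\in\mathcal H$,
$$\langle a,\mathcal Da\rangle=\lim_{m\to\infty}\lim_{\theta\to0}\frac{\langle a,(1-T(\theta)^m)a\rangle}{m\theta^2}.$$
This is the Green–Kubo formula. The difficulty in nongradient problems is to replace this iterated limit by the diffusive one, in which $m\theta^2$ stays fixed.

(ii) Let $\mathcal P$ be a real, centered, square integrable Lévy process, let $c=1$ and let $a=g_2-g_0$. The harness property gives $T(\theta)a=\cos^2(\theta/2)\,a$. Hence $\mathcal Da=a/4$.

## 4. Markov processes on honeycomb graph

We now prove the limit theorem for an arbitrary law $\mathcal P$ as in Definition 2.1.

For $F\in L^2(\mathbb R;K)$, let $\hat F(k)=\int e^{-ikr}F(r)\,dr$. Define the *fluctuation field* $\Phi_\varepsilon(F)\in L^2_0$ as the function whose transform is $\varepsilon^{-1/2}\hat F(\theta/\varepsilon)$. Then $\|\Phi_\varepsilon(F)\|$ increases to $\|F\|$ as $\varepsilon\downarrow0$.

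This is the usual fluctuation field. Indeed, let $a$ be regular, and let $f$ be a Schwartz function or a piecewise continuous function with compact support. Then
$$\sqrt\varepsilon\sum_nf(\varepsilon n)\,\tau^na-\Phi_\varepsilon(f[a])\to0\quad\text{in }L^2.\tag{4.1}$$
When $\hat f$ has compact support, this follows from Poisson summation and the continuity of $\hat a$. The general case follows by density.

Let $S_t$ be the Fourier multiplier $e^{-tk^2\mathcal D}P$ on $L^2(\mathbb R;K)$, and put $y_\varepsilon(t)=2\lfloor t/\varepsilon^2\rfloor$.

**Definition 4.1.** A *height function* with slope $q$ is a real family $h(n,y)$, $n\in\mathbb Z$, $y\ge0$, with the following properties.

(a) The function $q$ is regular, $h(0,0)=0$, and $h(n+1,y)-h(n,y)=(\tau^nq)(\omega^y)$.

(b) For each $y\ge1$, the variables $h(n,y)-h(n,y-1)$ are bounded in $L^2$, and their averages over $-M<n\le0$ tend to zero in $L^2$ as $M\to\infty$.

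The basic example has $G=\mathbb R$, with $h(n,y)$ the centered value of $g_{2n}$ on layer $y$.

**Theorem 4.2.** *The following hold for every natural $\mathcal P$-process, as $\varepsilon\to0$.*

(i) *For $F\in L^2(\mathbb R;K)$ and $t>0$,*
$$\mathbb E\bigl[\Phi_\varepsilon(F)(\omega^{y_\varepsilon(t)})\mid\omega^0\bigr]-\Phi_\varepsilon(S_tF)(\omega^0)\to0\quad\text{in }L^2 .$$

(ii) *The variables $\Phi_\varepsilon(F)(\omega^{y_\varepsilon(t)})$, indexed by $t\ge0$ and real $F\in L^2(\mathbb R;\mathcal H)$, converge in finite-dimensional distributions to a centered Gaussian family $\Xi_t(F)$ with*
$$\mathbb E\,\Xi_t(F)\,\Xi_{t'}(F')=\langle F,S_{|t-t'|}F'\rangle .$$

(iii) *Let $h$ be a height function with slope $q$, and let $a=[q]$. Then $a\in\mathcal H$. The field $\sqrt\varepsilon\,h(\lfloor r/\varepsilon\rfloor,y_\varepsilon(t))$ converges in finite-dimensional distributions to the centered Gaussian field $H$ with $H(0,0)=0$ and*
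$$\mathbb E\bigl(H(r,t)-H(r',t')\bigr)^2=\frac1\pi\int_{\mathbb R}\Bigl\langle a,\bigl(1-\cos(k(r-r'))\,e^{-|t-t'|k^2\mathcal D}\bigr)a\Bigr\rangle\frac{dk}{k^2}.\tag{4.2}$$

**Remark 4.3.** The family $\Xi$ is the stationary solution of
$$\partial_t\Xi=\mathcal D\,\partial_r^2\Xi+\sqrt{2\mathcal D}\,\partial_r\dot W,$$
where $\dot W$ is $\mathcal H$-valued space-time white noise. The field $H$ is a superposition of independent solutions of scalar stochastic heat equations, with diffusivities weighted by the spectral measure of $a$. In particular, $H(0,\cdot)$ is a fractional Brownian motion of index $1/4$, with
$$\mathbb E\,H(0,t)^2=2\sqrt{t/\pi}\;\langle a,\mathcal D^{1/2}a\rangle.\tag{4.3}$$

*Proof of Theorem 4.2.* Let $m$ be any integer with $\varepsilon^2m\to t>0$.

(i) By (2.1), the transition operator over $2m$ layers is $T^{m-1}\Pi_1\Pi_0$. We have $P\Pi_1\Pi_0(0)=P$, so the claim follows from Proposition 3.3 and dominated convergence in $k$.

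(ii) *Step 1 (reduction).* The functions $\tau^nb$, for $b\in K$, are stationary ergodic reverse martingale differences. By (4.1), density and the martingale central limit theorem ([12], Corollary 3.1), $\Phi_\varepsilon(F)(\omega^0)$ is asymptotically normal with variance $\|F\|^2$.

For $\mathcal H$-valued $F$, put
$$u_j=T^j\Phi_\varepsilon(F),\qquad \mathcal M=u_0(\omega^{2m})-u_m(\omega^0).$$
We will show that
$$\mathbb E[e^{i\mathcal M}\mid\omega^0]\to\exp\bigl(-\tfrac12(\|F\|^2-\|S_tF\|^2)\bigr)\quad\text{in }L^1.\tag{4.4}$$
Together with (i) and the Markov property, (4.4) removes the last time from a joint characteristic function. Induction on the number of times then proves (ii). By density we may assume that $\hat F$ has compact support.

*Step 2 (a martingale with local increments).* Let $w_j=\varepsilon^{-1}(1-\Pi_0)u_j$ and $y=2(m-j)$. By (2.1) and $\Pi_1u_j=u_j$,
$$u_j(\omega^y)-u_{j+1}(\omega^{y-2})=\varepsilon\bigl((1-\Pi_0)w_j\bigr)(\omega^y)-\varepsilon\bigl((1-\Pi_1)w_j\bigr)(\omega^{y-1}).\tag{4.5}$$
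Summing over $j<m$ writes $\mathcal M$ as a sum of $2m$ martingale differences.

The transform of $w_j$ at $\theta=\varepsilon k$ is $\varepsilon^{-1/2}$ times
$$\varepsilon^{-1}B(\varepsilon k)T(\varepsilon k)^j\hat F(k).$$
This vector has norm at most $C|k|\,\|\hat F(k)\|$, because $BT^j=(1-BB^*)^jB$ and $B(0)\hat F(k)=0$. By Proposition 3.3 and dominated convergence, there is $Z\in L^2([0,t]\times\mathbb R;K)$ such that
$$\int_0^t\bigl\|w_{\lfloor s/\varepsilon^2\rfloor}-\Phi_\varepsilon(Z_s)\bigr\|^2\,ds\to0 .$$

By Lemma 2.4, we can approximate $Z$ by a step function of $s$ whose values are finite sums $\sum_lf_lb_l$, with real $f_l\in C_c^\infty$ and real bounded local $b_l\in K$. In (4.5), replace $w_j$ by the corresponding sum
$$w=\sqrt\varepsilon\sum_{l,n}f_l(\varepsilon n)\,\tau^nb_l ,$$
and call the resulting martingale $\mathcal M'$. Martingale differences are orthogonal, so $\limsup_\varepsilon\|\mathcal M-\mathcal M'\|_2$ can be made as small as we wish.

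*Step 3 (conditional normality).* The functions $b_l'=(1-\Pi_y)b_l$ are bounded and local. Given the path outside the cells of the parity of $y$, they have mean zero, and their distant translates are independent. It follows that $(1-\Pi_y)w$ has a fourth moment bounded uniformly in $\varepsilon$. It also follows that, for a fixed $n_0$,
$$\Pi_y\bigl(((1-\Pi_y)w)^2\bigr)=\varepsilon\sum_{l,l'}\sum_{|n-n'|\le n_0}f_l(\varepsilon n)f_{l'}(\varepsilon n')\,\Pi_y(\tau^nb_l'\cdot\tau^{n'}b_{l'}').$$
By the ergodic theorem, this converges in $L^1$ to a constant.

Let $\xi_y$ be the increments of $\mathcal M'$ and let $v_y$ be their conditional variances. We have shown that $\mathbb E|\xi_y|^3=O(\varepsilon^3)$ and $\mathbb E|v_y-\mathbb Ev_y|=o(\varepsilon^2)$, uniformly in $y$. Successive conditioning and Taylor's formula give
$$\mathbb E\Bigl|\mathbb E[e^{i\mathcal M'}\mid\omega^0]-\prod_y\bigl(1-\tfrac12\mathbb Ev_y\bigr)\Bigr|\le\sum_y\bigl(\mathbb E|v_y-\mathbb Ev_y|+\mathbb E|\xi_y|^3\bigr)\to0 .$$
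The product equals $\exp(-\frac12\mathbb E\mathcal M'^2)+o(1)$. Finally, by (i),
$$\mathbb E\mathcal M^2=\|u_0\|^2-\|u_m\|^2\to\|F\|^2-\|S_tF\|^2 .$$
Letting the approximation error tend to zero proves (4.4).

(iii) Since $q$ is regular, $q=a+(\tau-1)b$ for some $b\in L^2_0$. Then $h(n,y)-(\tau^nb)(\omega^y)+b(\omega^0)$ is a height function with slope $a$, and it differs from $h$ by $O(1)$ in $L^2$. So we may assume that $q=a$.

Let $f\in C_c^\infty$. Summation by parts and Definition 4.1(b) show that $\sqrt\varepsilon\sum_nf(\varepsilon n)\tau^na$ changes by $O(\sqrt\varepsilon)$ in $L^2$ between layers $y-1$ and $y$. Take conditional expectations for $y=1,2$ and use Lemma 2.4. We obtain $\Pi_1a=a=\Pi_0(0)a$, that is, $a\in\mathcal H$.

Consequently $\|B(\theta)a\|\le C|1-e^{i\theta}|$. For a finite sum $u=\sum_nf_n\tau^na$, this gives
$$\mathbb E\bigl(u(\omega^{2m})-u(\omega^0)\bigr)^2=2\langle u,(1-T^m)u\rangle\le Cm\sum_n(f_{n+1}-f_n)^2.\tag{4.6}$$
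Let $U_M=\sum_{n<0}(1+n/M)_+\tau^na$. Then
$$U_M(\omega^y)=h(0,y)-\frac1M\sum_{-M<n\le0}h(n,y).$$
By Definition 4.1(b), $U_M(\omega^{2m})-U_M(\omega^0)\to h(0,2m)$ in $L^2$ as $M\to\infty$. By (4.6) applied to $U_M-U_{M'}$, with $M'\to\infty$, the mean square error is at most $Cm/M$.

Take $M=\lfloor L/\varepsilon\rfloor$. Let $f_L(r)=(1+r/L)_+\mathbf 1_{r<0}$, and let $\chi_r$ be the signed indicator of the interval from $0$ to $r$. By (4.1), $\sqrt\varepsilon\,h(\lfloor r/\varepsilon\rfloor,y_\varepsilon(t))$ is within $C\sqrt{t/L}+o(1)$, in $L^2$, of
$$\Phi_\varepsilon\bigl((f_L+\chi_r)a\bigr)(\omega^{y_\varepsilon(t)})-\Phi_\varepsilon(f_La)(\omega^0).$$
Apply (ii) and let $L\to\infty$. The derivative of $f_L+\chi_r$ is $-\delta_r$ plus a function of $L^2$ norm $L^{-1/2}$, so Plancherel's formula gives (4.2). ∎

## 5. Random walk on a free group

In this section $\mathcal P$ is simple random walk on the free group $G$ with $d\ge2$ generators. We write $g^y_x$ for the position at time $x$ on layer $y$, with $g^0_0=e$. Let $\pi:G\to\mathbb Z^d$ be the abelianization.

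The path $x\mapsto\pi(g^y_x)$ is an infinite lattice polymer. A monomer moves only when its two neighbors coincide, and it then jumps to a uniformly chosen adjacent site. The polymer can never cross a plaquette. This is the Evans–Edwards model [8] of a polymer among obstacles, with parallel updates.

De Gennes [6] predicted that such a polymer slides along a fixed tube, so that the squared displacement of a monomer is of order $y^{1/4}$ instead of $y^{1/2}$. We know of no earlier proof for this model.

**Theorem 5.1.** *There is $\sigma>0$ such that $\varepsilon^{1/4}\pi\bigl(g_0^{y_\varepsilon(t)}\bigr)$, $t\ge0$, converges in finite-dimensional distributions to $W(\sigma\Theta_t)$. Here $W$ is a two-sided Brownian motion in $\mathbb R^d$ and $\Theta$ is an independent standard fractional Brownian motion of index $1/4$.*

*Proof.* *Step 1 (a height function).* The Cayley graph of $G$ is a regular tree. The walk has speed $v=(d-1)/d$ and converges to two distinct ends as $x\to\pm\infty$. Each update moves a point by at most 2, so the ends are the same on all layers.

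Let $(\gamma_j)_{j\in\mathbb Z}$ be the geodesic joining the ends, with $\gamma_0$ the point nearest to $e$. Define
$$\beta(g)=\lim_{j\to\infty}\bigl(j-\operatorname{dist}(g,\gamma_j)\bigr),\qquad h(n,y)=\beta(g^y_{2n})-\beta(e)-2vn .$$
The slope $q=\beta(g_2)-\beta(g_0)-2v$ is bounded, centered and $\mathcal F_{[0,\infty)}$-measurable. It is determined by the first two steps and the first two letters of the forward end. The probability that the walk comes within distance 2 of $g_0$ after time $2n$ is exponentially small. So $\|E_{2n}q\|$ decays exponentially, and $q$ is regular.

The variables $h(n,y)-h(n,y-1)$ are bounded, stationary and ergodic in $n$. They are centered because the pair $(\omega^{y-1},\omega^y)$ is exchangeable. Thus $h$ is a height function. Let $a=[q]$.

*Step 2 ($\mathcal Da\ne0$).* Let $\kappa_x=\mathbf 1\{g_{x-1}=g_{x+1}\}$, and let $R_x$ denote averaging over the bridge in cell $x$. Given $\kappa_x=1$, the resampled point is uniform among $2d$ neighbors. Hence
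$$R_x(\kappa_x\kappa_{x+1})=\frac{\kappa_x}{2d},\qquad R_{x+1}(\kappa_x\kappa_{x+1})=\frac{\kappa_{x+1}}{2d}.$$
Subtract these identities and sum over $x=1,2$. Since $\Pi_x(1-R_x)=0$, we get
$$(1-\tau)\kappa=z_0+z_1,\qquad \kappa=\kappa_1-\frac1{2d},$$
where each $z_i$ is bounded and local and $\Pi_iz_i=0$. Taking transforms, for every $u\in K_1$,
$$|1-e^{-i\theta}|\,|\langle\hat\kappa(\theta),u\rangle|=|\langle\hat z_0(\theta),B(\theta)u\rangle|\le C\|B(\theta)u\| .$$
Put $u=a+\theta b$, divide by $|\theta|$ and let $\theta\to0$. By (3.2),
$$\langle[\kappa],a\rangle^2\le C^2\langle a,\mathcal Da\rangle .$$

On the event $\kappa_1=1$, the two steps between times 0 and 2 cancel, and the remaining steps are still independent and uniform. Conditioning on this event therefore lowers the mean of $\beta(g_{2n})-\beta(g_{-2n})$ by $2v$, for every $n\ge1$. It follows that $\langle[\kappa],a\rangle=-v/d\neq0$. So $\mathcal Da\ne0$, and the constant in (4.3) is positive.

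*Step 3 (projection to $\mathbb Z^d$).* Let $\gamma_{J(y)}$ be the point of the geodesic nearest to $g^y_0$, and let $\delta_y$ be the distance between them. The law of $\delta_y$ does not depend on $y$, and $h(0,y)=J(y)-\delta_y+\delta_0$. By Theorem 4.2(iii), $\sqrt\varepsilon\,J(y_\varepsilon(t))$ converges in finite-dimensional distributions to a positive multiple of $\Theta_t$. Also
$$\pi(g^y_0)=\pi(\gamma_{J(y)})-\pi(\gamma_0)+O(\delta_y+\delta_0).$$

Apply to the whole process an independent Haar-distributed automorphism of the tree fixing $e$. This changes neither the law of the process nor the values $J(y)$. Hence the letters $\gamma_j^{-1}\gamma_{j+1}$ form a stationary nonbacktracking Markov chain independent of $J$.

Their images in $\mathbb Z^d$ are centered and isotropic, with correlation $(2d-1)^{-|i-j|}$ between indices $i$ and $j$. The invariance principle for finite Markov chains shows that $\pi(\gamma_j)-\pi(\gamma_0)$ rescales to a nondegenerate two-sided Brownian motion. Composing the two independent limits proves the theorem. ∎

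## 6. Particle systems in any dimension

We now let the cells be translates of a finite set $\Lambda\subset\mathbb Z^d$, updated in continuous time. The letters $\mu$, $K$, $B$, $\mathcal H$, $\Phi_\varepsilon$ and $S_t$ are reused for the analogous objects.

**Definition 6.1.** Let $(E,\nu)$ be a standard Borel probability space, and let $\mu=\nu^{\otimes\mathbb Z^d}$. Let $c(\eta,d\xi)$ be a kernel on $E^\Lambda$ with bounded total mass, such that the measure $\nu^{\otimes\Lambda}(d\eta)\,c(\eta,d\xi)$ is symmetric. In the associated *reversible system* $(\eta_t)$, the configuration on each translate of $\Lambda$ jumps according to $c$. The initial law is $\mu$.

Sites that only influence the rates are included in $\Lambda$. The rates may vanish on an arbitrary set.

Let $\tau_x$ denote translation. Let $\nabla u(\eta,\xi)$ be the change of $u$ when $\eta_\Lambda$ is replaced by $\xi$. Then $\nabla$ is a bounded operator from $L^2(\mu)$ to
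$$K'=L^2\bigl(\tfrac12\,\mu(d\eta)\,c(\eta_\Lambda,d\xi)\bigr).$$
The generator $\mathcal L$ has Dirichlet form $\sum_x\|\nabla\tau_{-x}u\|^2$. Bounded local functions form a core for $\mathcal L$. This is standard ([16], Chapters I and IV): by the graphical construction, the semigroup maps them to functions that are local up to superexponentially small errors.

For finite $A\subset\mathbb Z^d$, let $L^2_A$ consist of the square integrable functions of $\eta_A$ that have mean zero in each coordinate of $A$ separately. Then $L^2(\mu)=\bigoplus_AL^2_A$. Let $K$ be the sum of the $L^2_A$ over nonempty sets whose lexicographically first point is 0. Then $L^2_0=\bigoplus_x\tau_xK$.

Define $\hat u(\theta)$, $[a]$ and $\Phi_\varepsilon$ as before, with $\varepsilon^{d/2}$ in place of $\sqrt\varepsilon$. For $a$ in the space $K_{\rm loc}$ of bounded local elements of $K$, put
$$B(\theta)a=\sum_xe^{i\theta\cdot x}\,\nabla\tau_xa\in K'.$$
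The sum is finite. This operator is closable, since its adjoint is defined on the local elements of $K'$, and we denote its closure by the same symbol. Let $\mathcal H=\ker B(0)$, and let $P$ be the projection on $\mathcal H$.

**Theorem 6.2.** *For every reversible system, there are bounded operators $\mathcal D_{ij}$ on $\mathcal H$ such that $\mathcal D(k)=\sum_{i,j}k_ik_j\mathcal D_{ij}$ is nonnegative and the following hold.*

(i) *Parts* (i) *and* (ii) *of Theorem 4.2 are true with $\mathbb R^d$ in place of $\mathbb R$, with $\eta_{t/\varepsilon^2}$ in place of $\omega^{y_\varepsilon(t)}$, and with $S_t$ the multiplier $e^{-t\mathcal D(k)}P$.*

(ii) *If $a$ is bounded, local and centered, and $\sum_x\nabla\tau_xa=0$, then $[a]\in\mathcal H$ and*
$$\langle[a],\mathcal D(k)[a]\rangle=\inf_b\Bigl\|\sum_x(k\cdot x)\,\nabla\tau_xa+\sum_x\nabla\tau_xb\Bigr\|^2,\tag{6.1}$$
*where the infimum is over bounded local functions $b$.*

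**Remark 6.3.** (i) Formula (6.1) is the usual variational form of the Green–Kubo formula [14, 20]. If $\mathcal H$ is spanned by $[a]$, the limit is the usual generalized Ornstein–Uhlenbeck process.

(ii) The theorem applies to every kinetically constrained lattice gas with finite-range constraints. It also applies, in the annealed sense, to bounded-rate lattice gases with i.i.d. site disorder, since the disorder can be included in $E$. These applications hold in every dimension.

(iii) Finding $\mathcal H$, and deciding whether $\mathcal D$ vanishes, depends on the model. We do not treat unbounded rates, nonproduct measures on $\mathbb Z^d$ with $d\ge2$, or tightness in path space.

*Proof of Theorem 6.2.* *Step 1 (decomposition by wave number).* For bounded local $u\in L^2_0$, the sequence $(\nabla\tau_{-x}u)_x$ has Fourier transform $B(\theta)\hat u(\theta)$. So the transformed graph of the closed gradient is generated by the functions $e^{i\theta\cdot x}(a,B(\theta)a)$, with $x\in\mathbb Z^d$ and $a\in K_{\rm loc}$.

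We use the range function theorem [13]. A closed subspace of a vector-valued $L^2$ space on the torus, generated by countably many functions times all characters, consists of the functions whose value at almost every $\theta$ lies in the closed span of the values of the generators. Hence the closed gradient acts as multiplication by $B(\theta)$, and $-\mathcal L$ acts as multiplication by $B(\theta)^*B(\theta)$.

*Step 2 (the position of a set).* Fix $k\in\mathbb R^d$. For finite nonempty $A$, put
$$p_k(A)=\log\sum_{x\in A}e^{k\cdot x},\qquad \rho_k(A)=\bigl(p_k(A\cup\Lambda)-p_k(A)\bigr)\mathbf 1\{A\cap\Lambda\ne\varnothing\}.$$
Note that $p_k(A+z)=p_k(A)+k\cdot z$.

Let $w_A$ be the probability distribution on $A$ proportional to $e^{k\cdot x}$, and let $C_k=\sum_{x\in\Lambda}e^{k\cdot x}/\min_{x\in\Lambda}e^{k\cdot x}$. The inequality $\log(1+s)\le s$ gives
$$0\le\rho_k(A)\le C_k\,w_A(\Lambda).$$
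Since $\sum_zw_{A+z}(\Lambda)=|\Lambda|$, we obtain the key estimate
$$\sum_{z\in\mathbb Z^d}\rho_k(A+z)^j\le C_k^j\,|\Lambda|,\qquad j\ge1.\tag{6.2}$$
It is uniform in the size and shape of $A$.

*Step 3 (a change of phase).* Let $a\in K_{\rm loc}$ have components $a^A\in L^2_A$. Extend the notation to all finite nonempty sets by $a^{A+z}=\tau_za^A$. These functions are orthogonal, so for any numbers $m(A)$,
$$\Bigl\|\sum_Am(A)\nabla a^A\Bigr\|^2\le\|\nabla\|^2\,\|a\|^2\,\sup_A\sum_z|m(A+z)|^2.\tag{6.3}$$

Decompose $K'=\bigoplus_{A'\subset\Lambda^c}K'_{A'}$ according to the coordinates outside $\Lambda$, in the same way as $L^2(\mu)$. The operator $\nabla$ maps $L^2_A$ into $K'_{A\setminus\Lambda}$, and it vanishes on $L^2_A$ if $A\cap\Lambda=\varnothing$.

Let $U_\varepsilon$ act on $K$ by multiplying $L^2_A$ by $e^{i\varepsilon p_k(A)}$. Let $U'_\varepsilon$ act on $K'$ by multiplying $K'_{A'}$ by $e^{i\varepsilon p_k(A'\cup\Lambda)}$. Both are unitary and tend strongly to the identity, and $U_\varepsilon$ preserves $K_{\rm loc}$. By the translation rule for $p_k$,
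$$U_\varepsilon'^*\,B(\varepsilon k)\,U_\varepsilon a=\sum_Ae^{-i\varepsilon\rho_k(A)}\nabla a^A=B(0)a+\varepsilon V_{k,\varepsilon}a .\tag{6.4}$$
By (6.2) with $j=2,4$ and by (6.3), the operators $V_{k,\varepsilon}$ are bounded and converge in norm to
$$V_ka=-i\sum_A\rho_k(A)\,\nabla a^A .$$
Thus (6.4) extends to the closures, and Lemma 3.1 applies. Put $\mathcal D(k)=PV_k^*NV_k|_{\mathcal H}$ and $A_\varepsilon(k)=\varepsilon^{-2}B(\varepsilon k)^*B(\varepsilon k)$. Undoing the change of phase, we have strongly, for $s>0$,
$$e^{-sA_\varepsilon(k)}\to e^{-s\mathcal D(k)}P,\qquad \varepsilon^{-1}B(\varepsilon k)e^{-sA_\varepsilon(k)}\to NV_ke^{-s\mathcal D(k)}P.\tag{6.5}$$
The first limit and dominated convergence give the analogue of Theorem 4.2(i).

*Step 4 (the form of $\mathcal D$).* The function $\varphi=p_{k+k'}-p_k-p_{k'}$ is translation invariant. Let $\varphi_M$ be its truncation at $\pm M$. Let it act on $K$ through $\varphi_M(A)$ and on $K'$ through $\varphi_M(A'\cup\Lambda)$. Then
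$$B(0)\varphi_Ma-\varphi_MB(0)a=\sum_A\bigl(\varphi_M(A)-\varphi_M(A\cup\Lambda)\bigr)\nabla a^A .$$
For $A$ meeting $\Lambda$, the coefficient is bounded by $\rho_{k+k'}+\rho_k+\rho_{k'}$. By (6.2) and (6.3), the identity extends to the domain of $B(0)$, and its right side tends to $-i(V_{k+k'}-V_k-V_{k'})a$ as $M\to\infty$.

For $a\in\mathcal H$, the left side lies in the range of $B(0)$. So $k\mapsto NV_kP$ is additive. It is also locally bounded, hence linear, and therefore $\mathcal D(k)$ is quadratic in $k$.

If $a\in K_{\rm loc}\cap\mathcal H$, differentiating (6.4) at $\varepsilon=0$ gives
$$V_ka=i\sum_x(k\cdot x)\nabla\tau_xa+iB(0)(p_ka).$$
This proves (6.1) for such $a$. Replacing a general $a$ by $[a]$ changes the first sum in (6.1) by a term of the second kind, so (ii) follows.

*Step 5 (normality).* The central limit theorem at time 0 holds by density, since translates of a local function are finitely dependent. As in Section 4, it remains to prove (4.4) for
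$$\mathcal M=u_0(\eta_{t/\varepsilon^2})-u_t(\eta_0),\qquad u_s=e^{s\mathcal L/\varepsilon^2}\Phi_\varepsilon(F),$$
with $F$ real and $\mathcal H$-valued. This is the terminal value of a martingale, namely the compensated sum of the jumps of $u_{t-s}(\eta_{s/\varepsilon^2})$.

For $a\in\mathcal H$, the first limit in (6.5) gives
$$2\int_0^t\bigl\|\varepsilon^{-1}B(\varepsilon k)e^{-sA_\varepsilon(k)}a\bigr\|^2ds=\|a\|^2-\|e^{-tA_\varepsilon(k)}a\|^2\ \longrightarrow\ 2\int_0^t\bigl\|NV_ke^{-s\mathcal D(k)}a\bigr\|^2ds .$$
So the second limit in (6.5) holds in $L^2([0,t])$, with norms bounded by $\|a\|$. Take $a=\hat F(k)$ and integrate over $k$. We see that the sequence $(\varepsilon^{-1}\nabla\tau_{-x}u_s)_x$ can be approximated by $(\varepsilon^{d/2}Z_s(\varepsilon x))_x$ in $L^2([0,t];\ell^2(\mathbb Z^d;K'))$, with arbitrarily small limiting error. Here $Z$ is a step function of $s$ whose values are finite sums $\sum_lf_l\psi_l$, with real $f_l\in C_c^\infty$ and real bounded local $\psi_l\in K'$.

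Let $\mathcal M'$ be the compensated sum of jumps obtained by this replacement. It is close to $\mathcal M$ in $L^2$ by the Itô isometry. Its jumps are $O(\varepsilon^{1+d/2})$. The density of its predictable bracket, with respect to macroscopic time, is a weighted spatial average of bounded local functions. This density converges in $L^1$ to a deterministic step function.

Itô's formula for $e^{i\mathcal M'}$ now gives
$$\mathbb E[e^{i\mathcal M'}\mid\eta_0]-\exp\bigl(-\tfrac12\mathbb E\mathcal M'^2\bigr)\to0\quad\text{in }L^1 .$$
Since $\mathbb E\mathcal M^2\to\|F\|^2-\|S_tF\|^2$, this proves (4.4) and the theorem. ∎
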